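# Coverability for Asynchronous Pushdown Systems with Shaped Stacks: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochems and Ong showed that program-point coverability is decidable for dynamically created pushdown processes that communicate over unordered channels, provided each stack holds a bounded number of calls that may receive a message. We give a short proof that works on the standard semantics itself. We order stacks by repetition of commutative symbols. A repeated symbol can imitate the original, so this ordering is a simulation, and a backward search decides coverability. The proof uses no precomputed caches, Petri nets or bounded-index derivations, and relies only on the lemmas of Dickson and Higman. The same argument applies to the alternative semantics of Kochems and Ong. We also identify a proviso that is needed when passing between the two semantics.

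## 1 Introduction

Safety is undecidable for recursive processes that may synchronise freely [14], so decidable models must limit the interaction between the call stack and communication. In the *asynchronous partially commutative pushdown systems* (APCPS) of Kochems and Ong [12], a procedure call is *commutative* if it can never receive a message. Their main theorem says that program-point coverability is decidable when stacks are *shaped*, that is, when they hold boundedly many non-commutative calls. Commutative calls may accumulate without limit.

The proof in [12] has three stages. It first introduces an alternative semantics, in which the effects of commutative calls are precomputed and cached, and relates the two semantics in both directions. It then shows that the alternative semantics is well-structured. Finally it computes predecessors by a Petri net coverability algorithm, using an encoding of grammars [9] that rests on bounded-index derivations [6]. The later proof in [13] also passes through the alternative semantics.

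Can the standard semantics be treated directly? The obstacle is that an extra commutative call may fail to terminate, and so hide the stack beneath it. But an extra *copy of a call that is already there* is harmless. It can repeat each step of the original, and its only effect is to produce more messages and processes. We therefore let a larger stack differ from a smaller one only by such copies. With this ordering the theorem follows from three short lemmas.

**Example 1.** Consider a worker that accepts jobs and defers its replies:
$$W\to (c?\mathit{job})\,V,\qquad W\to\epsilon,\qquad V\to W\,R,\qquad R\to d!\mathit{done}.$$
After $j$ jobs its stack is $WR^j$. It receives at every stack height, yet holds at most one non-commutative call. Now let $X$ be a non-commutative call lower in the stack. The process $R^5X$ can do whatever $R^3X$ can, at the price of two surplus replies. In contrast, if the only rule for $D$ is $D\to DD$, then $R^3DX$ never gets to $X$. Our ordering places $R^5X$ above $R^3X$, and leaves $R^3DX$ incomparable with both.

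*The Statement Proved.* The theorem of [12] concerns two coverability problems, one for each semantics. We prove each decidable when the stacks of its own semantics are shaped (Theorems 1 and 2). In [12] the shape constraint is formally imposed on the alternative semantics and then carried over to the standard one. We prove this transfer under a proviso on diverging calls (Proposition 1). Some proviso is necessary: without one, the standard problem is undecidable under the alternative constraint (Example 2).

*Outline.* Section 2 recalls the model. Section 3 contains the whole proof of decidability for the standard semantics. Section 4 covers the parts of the original statement that mention the alternative semantics, with proofs in the appendix. Section 5 discusses earlier work.

*Notation.* Multisets are finite. We write $\oplus$ for their sum and $\le$ for inclusion. The *support* of a multiset is the set of elements that occur in it.

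## 2 Asynchronous Communicating Pushdown Systems

### 2.1 Asynchronous Partially Commutative Pushdown Systems

Fix finite sets $\mathcal L$ of labels, $\mathit{Chan}$ of channels, $\mathit{Msg}$ of messages and $\mathcal N$ of non-terminals. The set $\Sigma$ of terminals consists of the labels $l$, the sends $c!m$, the receives $c?m$ and the spawns $\nu X$, where $c\in\mathit{Chan}$, $m\in\mathit{Msg}$ and $X\in\mathcal N$.

**Definition 1.** An *APCPS* $\mathcal G$ is a context-free grammar over $\Sigma$ and $\mathcal N$, with start symbol $S$, whose rules have the forms $A\to\epsilon$, $A\to a$, $A\to aB$ and $A\to BC$, where $a\in\Sigma$. A terminal is *commutative* unless it is a receive. A non-terminal is *commutative* if no word derivable from it contains a receive.

Thus
$$\text{if $A$ is commutative and $A\to\rho$ is a rule, then every symbol of $\rho$ is commutative.}\tag{1}$$
Our decidability proofs use nothing else about the set of commutative non-terminals, so they also apply to any smaller set satisfying (1).

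### 2.2 Standard Semantics

A *process* is a word over $\Sigma\cup\mathcal N$, taken up to exchanges of adjacent commutative symbols. It has a unique decomposition
$$\beta_0\,x_1\,\beta_1\cdots x_j\,\beta_j,$$
where the $x_i$ are non-commutative symbols and the $\beta_i$ are possibly empty multisets of commutative symbols. We call $x_1\cdots x_j$ the *skeleton*, the $\beta_i$ the *blocks*, and $\beta_0$ the *front block*.

**Definition 2 (Standard Semantics).** A *configuration* $\Pi\lhd\Gamma$ consists of a multiset $\Pi$ of processes and a multiset $\Gamma$ over $\mathit{Chan}\times\mathit{Msg}$. The start configuration is $S\lhd\emptyset$. A step $s\to s'$ chooses a process, writes it as $x\alpha$ for some symbol $x$, and replaces it by $\rho\alpha$, in one of two ways:

- $x$ is a non-terminal and $x\to\rho$ is a rule.
- $x$ is a terminal and $\rho=\epsilon$. In addition, $c!m$ adds $(c,m)$ to $\Gamma$; $c?m$ removes one copy of $(c,m)$, which must be present; and $\nu X$ adds the process $X$.

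We call $(x,\rho)$ the *move* of the step. Any symbol of the front block can serve as $x$. A non-commutative symbol can do so only if it is $x_1$ and the front block is empty.

### 2.3 Program-Point Coverability

**Verification Problem 1 (Program-Point Coverability).** Given $\mathcal G$ and labels $l_1,\dots,l_n$ with $n\ge1$, is some configuration of the form $l_1\alpha_1\parallel\cdots\parallel l_n\alpha_n\parallel\Pi\lhd\Gamma$ reachable?

We call such configurations *targets*.

## 3 APCPS with Shaped Stacks

**Definition 3.** An APCPS has *$k$-shaped stacks* if every process of every reachable configuration contains at most $k$ non-commutative non-terminals.

This is the constraint as described in [12, Sections 1 and 4] and in [13].

Fix $k$, and call a configuration *bounded* if all its skeletons have length at most $k+1$. A receive enters a process only at its left end, and must be executed before that process does anything else. A reachable process therefore contains at most one receive. So if $\mathcal G$ has $k$-shaped stacks, all reachable configurations are bounded.

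A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $u_1,u_2,\dots$ has $u_i\le u_j$ for some $i<j$. We use two classical facts.

- **(WQO-a)** Finite products and finite disjoint unions of wqos are wqos. In particular $\mathbb N^d$ is a wqo under the pointwise order (Dickson [5]).
- **(WQO-b)** The multisets over a wqo form a wqo, where $M$ is below $M'$ if some injection maps each occurrence in $M$ to an occurrence in $M'$ that lies above it (Higman [10]).

### 3.1 A Well-Quasi-Order for the Standard Semantics

**Definition 4.** For processes, $\alpha\sqsubseteq\alpha'$ holds if they have the same skeleton, and corresponding blocks satisfy $\beta_i\le\beta_i'$ *and have the same support*. For configurations, $\Pi\lhd\Gamma\sqsubseteq\Pi'\lhd\Gamma'$ holds if $\Gamma\le\Gamma'$ and some injection maps each process of $\Pi$ to a process of $\Pi'$ that is $\sqsubseteq$-above it.

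In other words, $\alpha\sqsubseteq\alpha'$ if $\alpha'$ arises from $\alpha$ by repeating some commutative symbols in place. Hence $\sqsubseteq$ is preserved by concatenation.

**Lemma 1.** *The bounded configurations form a wqo under $\sqsubseteq$.*

*Proof.* Classify the processes with skeletons of length at most $k+1$ by their skeleton and the supports of their blocks. There are finitely many classes, and within each class $\sqsubseteq$ is the pointwise order on tuples of natural numbers. So these processes form a wqo by (WQO-a). Apply (WQO-b) for $\Pi$, and (WQO-a) again to include $\Gamma$. ∎

**Lemma 2 (Monotonicity).** *If $s\sqsubseteq t$ and $s\to s'$, then $t\to^+t'$ for some $t'\sqsupseteq s'$.*

*Proof.* Let the step replace $x\alpha$ by $\rho\alpha$. The process of $t$ matched with $x\alpha$ can be written $x^e\alpha'$ with $\alpha\sqsubseteq\alpha'$, where $e-1\geq0$ is its surplus of $x$ in the front block. In particular $e=1$ if $x$ is non-commutative.

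Let this process make the same move $e$ times. If $e=1$ this is possible because $t$ has every message that $s$ has. If $e>1$, then $x$ is not a receive, and by (1) each remaining copy of $x$ commutes past the copies of $\rho$ already produced. The result is $\rho^e\alpha'\sqsupseteq\rho\alpha$. The $e-1$ extra steps can only add messages and processes to the rest of the configuration. ∎

### 3.2 Deciding Coverability

The *size* $\|s\|$ is the least $b\ge1$ such that $s$ has at most $b$ processes and every multiplicity, in $\Gamma$ or in a block, is at most $b$. There are finitely many bounded configurations of each size, and we can list them. To *cap* a multiset at $b$ is to replace each multiplicity $p$ by $\min(p,b)$.

**Lemma 3 (Small Predecessors).** *If $s\to s'\sqsupseteq t$, then there is $r\sqsubseteq s$ with $\|r\|\le\|t\|+1$ and $r\to r'\sqsupseteq t$ for some $r'$.*

*Proof.* Let $b=\|t\|$ and fix an injection witnessing $t\sqsubseteq s'$. Keep from $s$ the process that moves, and those of the others that lie in the image of the injection; there are at most $b$ of these. Then cap $\Gamma$ and all blocks at $b+1$, and call the result $r$. Capping preserves supports, so $r\sqsubseteq s$ and the same move is enabled in $r$. Let it lead to $r'$.

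Each process in the image of the injection has a counterpart in $r'$ with the same skeleton. Consider a multiplicity in such a process, or in the channels. A move never merges two non-empty blocks of the old process, so the values of this multiplicity in $s'$ and $r'$ are
$$p+d\qquad\text{and}\qquad\min(p,b+1)+d,$$
where $p$ is a multiplicity in $s$ or zero, and $d\ge-1$ is the change made by the move. These values are either equal or both at least $b$. Since $b\ge1$ and the multiplicities in $t$ are at most $b$, the same injection witnesses $t\sqsubseteq r'$. ∎

**Theorem 1.** *For every $k\ge0$, program-point coverability is decidable for APCPS with $k$-shaped stacks.*

*Proof.* Every configuration above a target is a target, because $\sqsubseteq$ preserves the supports of front blocks. Every bounded target lies above a bounded target of size at most $n$: keep the $n$ relevant processes, cap their blocks at $1$, and empty the channels.

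Write ${\uparrow}F$ for the set of configurations above some member of $F$. The algorithm is as follows.

1. Let $F$ be the set of bounded targets of size at most $n$.
2. While there are $t\in F$ and a bounded $r\notin{\uparrow}F$ such that $\|r\|\le\|t\|+1$ and $r\to r'\sqsupseteq t$ for some $r'$, add one such $r$ to $F$.
3. Answer yes if and only if $S\lhd\emptyset\in{\uparrow}F$.

The loop test is a finite search. No added configuration lies above an earlier one, so the loop terminates by Lemma 1.

*Soundness.* Every configuration in ${\uparrow}F$ can reach a target. This holds initially. If $r$ is added on account of $t$ and $u\sqsupseteq r$, then Lemma 2 gives $u\to^+u'\sqsupseteq r'\sqsupseteq t$, so the property is preserved.

*Completeness.* Let $s_0\to\cdots\to s_m$ be a run from the start configuration to a target. All $s_i$ are bounded, so $s_m\in{\uparrow}F$. Suppose $s_{i+1}\sqsupseteq t$ with $t$ in the final set $F$. Lemma 3 gives $r\sqsubseteq s_i$ with $\|r\|\le\|t\|+1$ and $r\to r'\sqsupseteq t$. This $r$ is bounded because $s_i$ is. As the loop has stopped, $r\in{\uparrow}F$, and hence $s_i\in{\uparrow}F$. By downward induction, $s_0\in{\uparrow}F$. ∎

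## 4 The Alternative Semantics

We now recall the second semantics of [12]. A process has the form
$$h\,M_0\,X_1\,M_1\cdots X_j\,M_j.$$
The *head* $h$ lies in $\{\epsilon\}\cup\mathcal N\cup\Sigma\cup\Sigma\mathcal N$, the $X_i$ are non-commutative non-terminals, and the *caches* $M_i$ are multisets of commutative symbols. We call $j$ the *depth*. A process started at $X$ is $X\,\emptyset$. We write $C\Rightarrow^*w$ if $w$ is the multiset of symbols of a word derivable from $C$; this word may contain non-terminals.

**Definition 5 (Alternative Semantics).** Let $\gamma$ stand for the part of a process below the displayed caches. The steps are:

- **(a)** $A\,M\gamma\to B\,(M\oplus w)\,\gamma$, for a rule $A\to BC$ with $C$ commutative and $C\Rightarrow^*w$.
- **(b)** $A\,M\gamma\to B\,\emptyset\,C\,M\gamma$, for a rule $A\to BC$ with $C$ non-commutative.
- **(c)** $A\,M\gamma\to\rho\,M\gamma$, for any other rule $A\to\rho$.
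- **(d)** $a\,h\,M\gamma\to h\,M\gamma$, with the usual effect of the terminal $a$.
- **(e)** $M\,X\,M'\gamma\to X\,M'\gamma$, if $M$ contains only terminals.
- **(f)** $M\gamma\to M^-\gamma$, where $M^-$ is $M$ without its sends and spawns.

In (e) and (f) the head is empty, and all sends and spawns in $M$ are performed at once.

To obtain monotonicity, [12] also tags caches by type. We treat caches as plain multisets and let (f) apply to any of them.

**Verification Problem 2 (Alternative Program-Point Coverability).** Given $\mathcal G$ and $l_1,\dots,l_n$, does the alternative semantics reach a configuration with $n$ distinct processes such that the $i$-th either has a head beginning with $l_i$, or has an empty head and $l_i\in M_0$?

Say that $\mathcal G$ is *alternatively $k$-shaped* if all processes reachable in this semantics have depth at most $k$. This is the formal definition of shape in [12]. The proof of Theorem 1 carries over; see Appendix A.

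**Theorem 2.** *For every $k\ge0$, alternative program-point coverability is decidable for alternatively $k$-shaped APCPS.*

It remains to consider Problem 1 under the alternative constraint. This needs care, because a diverging head hides its cache in one semantics and not in the other.

**Example 2.** Take any APCPS $\mathcal H$ with start symbol $Z$. Add a new start symbol $S$ and fresh non-terminals $B,C$ with the rules
$$S\to BC,\qquad B\to BB,\qquad C\to\nu Z.$$
Both $B$ and $C$ are commutative. In the alternative semantics, the initial process has the form $B\,M$ from its first step onwards, and never spawns. So the system is alternatively $0$-shaped and covers no label. In the standard semantics,
$$S\to BC=CB\to(\nu Z)B\to B\parallel Z,$$
so Problem 1 has the same answers as for $\mathcal H$. That problem is undecidable for unrestricted APCPS [12, Section 2.3], and hence also for alternatively $0$-shaped ones. In particular, the equivalence of the two problems stated in [12, Theorem 1] needs a proviso.

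Say that $\mathcal G$ *releases its caches* if, for each commutative non-terminal $C$, the process $C\,\emptyset$ can reach an empty head in the alternative semantics. This holds whenever every commutative non-terminal derives a terminal word.

It can also be arranged for any APCPS. Add a fresh $E$ with the rule $E\to\epsilon$, and a rule $C\to EC$ for each commutative $C$. This lets the alternative semantics abandon a computation at the head, just as (a) lets it abandon one in a cache. It changes neither the answer to Problem 1 nor the shape in the standard semantics, since erasing $E$ turns new standard runs into old ones.

**Proposition 1.** *If $\mathcal G$ releases its caches and is alternatively $k$-shaped, then it has $(k+2)$-shaped stacks. By Theorem 1, program-point coverability is therefore decidable for such systems.*

The proof is in Appendix B.

## 5 Related Work and Discussion

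*Shaped Stacks.* The model, the shape constraint and the decidability theorem are due to Kochems and Ong [12]; see also [11]. They build on the partially commutative grammars of Czerwiński, Fröschle and Lasota [4]. Viewing a stack as boundedly many multisets, and ordering configurations by the lemmas of Dickson and Higman, are also ideas from [12]. Their separation of caches with and without non-terminals is a coarse precursor of our condition on supports. What we add is that equality of supports makes the *unevaluated* stacks monotone, so that nothing has to be precomputed. In [13] they obtain Tower-completeness, through the alternative semantics and a Rackoff-style analysis of nets with nested coloured tokens. We do not recover that bound.

*Asynchronous Procedure Calls.* Shaped stacks generalise the asynchronous programs of Sen and Viswanathan [15] and of Ganty and Majumdar [9], in which a task is fetched only when the stack is empty. The Petri net encoding used in [12] comes from [9].

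*Well-Structured Transition Systems.* The algorithm in Theorem 1 is the backward search of Abdulla et al. [1] and of Finkel and Schnoebelen [8]. Letting a duplicate follow an original is the *copycat* argument of parameterised verification; see for instance [7]. There it is applied to processes, and here to symbols within one stack. Capping multiplicities is also standard, as in the truncation maps of [2]. Orderings of nested multisets have recently been analysed quantitatively in [3].

**Future Directions and Conclusion.** Under repetition of commutative symbols, the standard semantics of shaped APCPS is already well-structured, and its predecessors can be found by exhaustive search. It would be interesting to derive the Tower upper bound from this ordering directly.

## A Proof of Theorem 2

Take $(h,X_1,\dots,X_j)$ as the skeleton and the caches as the blocks. Let *bounded* mean that all depths are at most $k$, and let the targets be the configurations described in Problem 2. Define $\sqsubseteq$ and size as before. Lemma 1 and the two facts about targets in the proof of Theorem 1 hold with the same proofs. Three points remain.

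*Monotonicity.* The larger configuration makes the same move once, with the same $w$ in case (a). Rule (e) stays enabled because supports agree. Rules (e) and (f) produce at least as many messages and processes from the larger cache, and $M\mapsto M^-$ preserves both inclusion and equality of supports.

*Small predecessors.* Construct $r$ as in Lemma 3, with $b=\|t\|$. For (a)–(d) the proof is unchanged, with $w$ counted as part of the move. For (e) and (f) there are three further cases.

- A message with $p$ copies in the channels and $q$ sends in $M$ has multiplicity $p+q$ in $s'$, and $\min(p,b+1)+\min(q,b+1)$ in $r'$. Again these are equal or both at least $b$.
- If $q$ copies of a process are spawned in $s'$, then $\min(q,b+1)$ are spawned in $r'$. This suffices, because $t$ has at most $b$ processes.
- A multiplicity erased by (f) is zero in both $s'$ and $r'$.

*The loop test.* Rule (a) allows infinitely many $w$. However, whether it leads from $r$ to some $r'\sqsupseteq t$ depends only on $w$ capped at $b=\|t\|$. For a commutative symbol $y$, let $W_y$ be the set of capped multisets $w$ with $y\Rightarrow^*w$. Capping a sum gives the same result whether or not the summands are capped first. So the $W_y$ are the least sets such that:

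- $W_y$ contains the singleton multiset $[y]$;
- for each rule $y\to y_1\cdots y_i$ and all $w_1\in W_{y_1},\dots,w_i\in W_{y_i}$, the set $W_y$ contains $w_1\oplus\cdots\oplus w_i$ capped at $b$.

There are finitely many capped multisets, so iteration computes these sets, and the loop test is again a finite search.

The algorithm of Theorem 1 and its correctness proof now apply verbatim. ∎

## B Proof of Proposition 1

**Claim.** *Let $B$ be commutative and $B\Rightarrow^*w$. Without receiving, the process $B\,M\gamma$ can reach some $M'\gamma$ such that every occurrence of a send or spawn in $M\oplus w$ has been performed or lies in $M'$. Moreover, $M'$ contains a non-terminal only if $M\oplus w$ does.*

*Proof.* We use induction on the derivation. If it is empty, then $w=[B]$, and we use the hypothesis that $\mathcal G$ releases its caches. The steps that first empty the head of $B\,\emptyset$ are of types (a), (c) and (d), and involve only commutative symbols. They can be replayed on $B\,M\gamma$, where they only add to $M$.

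Otherwise, consider the first rule of the derivation. If it is $B\to\epsilon$, $B\to a$ or $B\to aB'$, apply (c), execute $a$ if present, and use the induction hypothesis for $B'$ if present. If it is $B\to B'C$, apply (a) with the part of $w$ derived from $C$, and use the induction hypothesis for $B'$. ∎

Fix a finite standard run. A step that exposes a receive does not affect other processes, and does not raise the number of non-commutative non-terminals. We postpone each such step until its receive is executed, and regard the two as one step. If the receive is never executed, we omit the step.

Track occurrences of symbols through the run. The *yield* $\overline y$ of an occurrence of a commutative symbol $y$ is the multiset of symbols at the leaves of the derivation tree that the run builds below it. Thus $y\Rightarrow^*\overline y$. Extend yields additively to blocks.

Call a step *major* if it is the first step of its process or rewrites a non-commutative non-terminal. Every other step acts within the front block left by the latest major step of the same process. Just before a major step, the process has the form $A\,\beta_1X_2\,\beta_2\cdots X_j\,\beta_j$. Define its *image* to be the alternative process
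$$A\,\overline{\beta_1}\,X_2\,\overline{\beta_2}\cdots X_j\,\overline{\beta_j},$$
which has depth $j-1$.

We build an alternative run that passes through all these images, by treating the major steps in their original order. Starting from the image, the alternative process does the following.

1. It applies the same rule, taking $w=\overline C$ in case (a). It then executes the leading terminal, if there is one.
2. If its head is now a non-commutative non-terminal, it stops.
3. Otherwise, if its head is a commutative $B$, it empties the head using the Claim with $w=\overline B$. With the head empty, it applies (e) if possible, and (f) if not.

In each case it has performed all sends and spawns in the yield of the front block left by the major step. These include all those that the standard process performs before its next major step.

Suppose there is such a next step. Then that front block is used up completely, so its yield contains only terminals. If item 2 applied, the alternative process is already at its next image. If item 3 applied, the Claim ensures that (e) was enabled, and (e) led to the next image.

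Thus every send and spawn of the standard run is performed at least as early in the alternative run, while receives are performed in their original order. Each receive is therefore enabled, and each process exists when it is needed. Surplus messages and processes are left untouched.

All images are consequently reachable, so $j-1\le k$ before every major step. A new process has at most one non-commutative non-terminal. Only major steps can raise their number, and each raises it by at most one. Hence it never exceeds $k+2$. ∎
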